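\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title{\textbf{A better Ore-degree bound for bipartite strong cliques}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subgraph $H$ of a graph $G$ is a \emph{strong clique} if $E(H)$ is a clique in $L(G)^2$. Faron and Postle conjectured that a bipartite strong clique of Ore-degree $\sigma$ has at most $\frac14\sigma^2$ edges. This strengthens the bound $\omega(L(G)^2)\le\frac54\Delta(G)^2$, which was recently proved by Lu, Qiao, Ying and Song. We prove the bound $\frac{7}{24}\sigma^2<0.2917\,\sigma^2$, improving the bound $\frac{620}{1987}\sigma^2\approx 0.3120\,\sigma^2$ of Kumar, Mohar and Pragada. The conjecture itself remains open.

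We also prove two sharp results. A strong clique consisting of all edges between two disjoint vertex sets has at most $\Delta(G)^2$ edges, and an induced strong clique has at most $\frac{5}{16}\sigma^2$ edges.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. Two edges of a graph $G$ are adjacent in $L(G)^2$, the square of the line graph, when they share an end or some edge of $G$ joins them. We call a subgraph $H$ of $G$ a \emph{strong clique} if its edges are pairwise adjacent in $L(G)^2$. The largest size $\omega(L(G)^2)$ of a strong clique is the \emph{strong clique index} of $G$. The \emph{Ore-degree} in $G$ of a subgraph $H$ is
\[
\sigma_G(H):=\max_{xy\in E(H)}\big(\deg_G(x)+\deg_G(y)\big),
\]
taken to be $0$ when $H$ has no edges.

\subsection{Strong cliques and Ore-degree}

Faudree, Gy\'arf\'as, Schelp and Tuza \cite{FGST} conjectured that $\omega(L(G)^2)\le\frac54\Delta(G)^2$, as a relaxation of the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture on strong edge colouring. Balanced blow-ups of $C_5$ attain this value. The coefficients $\frac32$, $\frac43$ and $\frac{2607}{1987}$ were obtained in turn by \'Sleszy\'nska-Nowak \cite{SN}, by Faron and Postle \cite{FP}, and by Kumar, Mohar and Pragada \cite{KMP}. A recent preprint settles the conjecture by a computer-assisted flag algebra argument.

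\begin{theorem}[Lu--Qiao--Ying--Song \cite{LQYS}]\label{thm:LQYS}
Every graph $G$ of maximum degree $\Delta$ satisfies
\[
\omega(L(G)^2)\le \Delta^2+\lfloor \Delta/2\rfloor^2 .
\]
\end{theorem}

The bounds in \cite{FP,KMP} come from estimates in terms of the Ore-degree, where the central question is the following.

\begin{conjecture}[Faron--Postle \cite{FP}]\label{conj:FP}
If $H$ is a bipartite strong clique in a graph $G$, then
\[
|E(H)|\le \frac14\,\sigma_G(H)^2 .
\]
\end{conjecture}

Faron and Postle proved this when $G$ itself is bipartite. They also showed how bounds for bipartite $H$ transfer to all strong cliques.

\begin{theorem}[\cite{FP}]\label{thm:reduction}
Let $H$ be a strong clique in $G$ and let $\frac14\le\beta\le\frac13$. Suppose that $|E(H')|\le\beta\,\sigma_{G[V(H')]}(H')^2$ for each bipartite subgraph $H'$ of $H$ with fewer edges than $H$. Then $|E(H)|\le\frac{1+\beta}{4}\,\sigma_G(H)^2$.
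\end{theorem}

So Conjecture \ref{conj:FP} would give the bound $\frac5{16}\sigma_G(H)^2\le\frac54\Delta(G)^2$ for every strong clique. Theorem \ref{thm:LQYS} gives neither of these Ore-degree bounds, because $\Delta(G)$ can be almost as large as $\sigma_G(H)$. For example, attach $t$ pendant edges to each vertex of $K_t$. The $t^2$ pendant edges form a bipartite strong clique of Ore-degree $2t$ in a graph of maximum degree $2t-1$.

To our knowledge, the best result towards Conjecture \ref{conj:FP} has been the main theorem of Kumar, Mohar and Pragada \cite{KMP}, which has $\frac{620}{1987}$ in place of $\frac14$. Our main result lowers this coefficient.

\begin{theorem}\label{thm:main}
If $H$ is a bipartite strong clique in a graph $G$, then
\[
|E(H)|\le \frac{7}{24}\,\sigma_G(H)^2 .
\]
\end{theorem}

Theorem \ref{thm:reduction} with $\beta=\frac7{24}$ now gives a bound for all strong cliques.

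\begin{corollary}\label{cor:general}
Every strong clique $H$ in a graph $G$ satisfies
\[
|E(H)|\le\frac{31}{96}\,\sigma_G(H)^2 .
\]
\end{corollary}

For comparison, $\frac7{24}\approx0.2917$ and $\frac{620}{1987}\approx 0.3120$, so Theorem \ref{thm:main} closes about a third of the gap to $\frac14$. For bipartite $H$ it is stronger than the bound $\frac54\Delta(G)^2$ even when $G$ is regular. Corollary \ref{cor:general} replaces the coefficient $\frac{2607}{7948}\approx0.3280$, which follows from \cite{KMP}, by $\frac{31}{96}\approx 0.3229$. Its consequence $\omega(L(G)^2)\le\frac{31}{24}\Delta(G)^2$ is weaker than Theorem \ref{thm:LQYS}, but needs no computer.

We prove Theorem \ref{thm:main} in Section \ref{sec:main}. As in \cite{SN,FP,KMP}, we count edges from a vertex $v$ of maximum degree in $H$, and we start from the form of this count given in \cite{KMP}. We add two ideas. First, the induction keeps track of the maximum degree of the part of $H$ that is far from $v$. Second, besides averaging over the neighbours of $v$, we single out an extremal one.

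\subsection{Two sharp bounds}

We have not been able to prove Conjecture \ref{conj:FP}, but we obtain optimal constants in two special cases. Let $H$ have bipartition $X\cup Y$. When $G$ is bipartite with these parts, all edges of $G$ outside $H$ run between $X$ and $Y$. In the opposite case, where none of them does, we prove the maximum degree form of the conjecture.

\begin{theorem}\label{thm:cut}
Let $X$ and $Y$ be disjoint sets of vertices of a graph $G$, and let $H$ consist of all edges of $G$ between $X$ and $Y$. If $H$ is a strong clique, then $|E(H)|\le\Delta(G)^2$.
\end{theorem}

The edges inside $X$ and inside $Y$ are unrestricted here. Equality holds for $K_{\Delta,\Delta}$.

Chung, Gy\'arf\'as, Tuza and Trotter \cite{CGTT} showed that a graph with no induced $2K_2$ has at most $\frac54\Delta^2$ edges. This bound extends to the Ore-degree, and the blow-ups of $C_5$ remain tight.

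\begin{theorem}\label{thm:induced}
If a strong clique $H$ is an induced subgraph of $G$, then $|E(H)|\le\frac5{16}\,\sigma_G(H)^2$.
\end{theorem}

Both theorems are proved in Section \ref{sec:sharp}. They suggest the following step towards Conjecture \ref{conj:FP}.

\begin{problem}
Does every bipartite strong clique in a graph $G$ have at most $\Delta(G)^2$ edges?
\end{problem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with the numerical part of the argument.

\begin{lemma}\label{lem:numeric}
Let $k\ge1$, $0<d\le 1$, $M>0$ and $\Pi\ge0$ be real numbers with the following properties.
\begin{enumerate}[$(i)$]
\item $M\le\frac7{24}k^2$, and if $d\ge \frac k2$, then $M\le d(k-d)+\frac16(k-d)^2$.
\item $M^2\le d\,\Pi\,(1+M)$.
\item If $\Pi<\frac23d$, then there is $\psi\in[0,\Pi]$ such that
\[
M-\Pi\le \frac M3+\frac d9+\frac{\psi^2}{4d}-\frac23\psi(1-d).
\]
\end{enumerate}
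Then $M-\Pi\le \frac1{24}(7k^2-10k+7)$.
\end{lemma}

\begin{proof}
Put
\[
R:=M-\Pi,\qquad b:=\frac{7k^2-10k+7}{24},\qquad P:=\frac{10k-7}{24},
\]
and suppose that $R>b$. Since $b+P=\frac7{24}k^2$, property $(i)$ gives $\Pi<P$. From $(ii)$ and $M>0$ we get $\Pi>0$.

Assume first that $k\ge\frac{11}6$. Then $b>\frac12$, and $24(b-P)=7k^2-20k+14>0$. Hence $R>\frac12$ and $M=R+\Pi>2\Pi$, so $MR>\Pi$. But $(ii)$ and $d\le1$ give $M^2\le\Pi+M\Pi$, that is, $MR\le\Pi$.

So $k<\frac{11}6$, and $M<1$ by $(i)$. The quadratic $24(10b-9P)=70k^2-190k+133$ has negative discriminant. Thus $R>\frac9{10}\Pi$ and $M>\frac{19}{10}\Pi$. By $(ii)$,
\[
d\ge \frac{M^2}{2\Pi}>\frac32\,\Pi ,
\]
so $(iii)$ applies. Its number $\psi$ satisfies $\psi\le P$ and $\frac{\psi}{4d}\le\frac16$. Therefore
\[
\frac{\psi^2}{4d}-\frac23\psi(1-d)=\frac{\psi^2}4+\psi(1-d)\Big(\frac{\psi}{4d}-\frac23\Big)\le\frac{\psi(\psi+d-1)}4 .
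\]
Let $c:=\max\{d,\frac k2\}$. The two bounds in $(i)$ agree at $d=\frac k2$, so $M\le c(k-c)+\frac16(k-c)^2$ in either case. It follows that
\[
R\le \frac{c(k-c)}3+\frac{(k-c)^2}{18}+\frac c9+\frac{\psi(\psi+c-1)}4 .
\]
Writing $z:=c-\frac{2k+1}5$ and completing the square, we obtain
\begin{equation}\label{eq:gap}
b-R\ \ge\ \frac{69k^2-166k+101}{360}+\frac5{18}z^2-\frac{\psi z}4-\frac{\psi^2}4+\frac{\psi(2-k)}{10}.
\end{equation}
The right side is concave in $\psi$. To reach a contradiction, it is enough to show that it is positive at $\psi=0$ and at $\psi=P$.

At $\psi=0$ this holds because $166^2-4\cdot69\cdot101=-320<0$. At $\psi=P$ we use $\frac5{18}z^2-\frac14Pz\ge-\frac9{160}P^2\ge-\frac1{16}P^2$. The right side of \eqref{eq:gap} is then at least
\[
\frac{69k^2-166k+101}{360}+\frac{P(2-k)}{10}-\frac{5P^2}{16}=\frac{4412k^2-12564k+9015}{46080}.
\]
This is positive, since $12564^2-4\cdot4412\cdot9015=-1242624<0$.
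\end{proof}

The induction needs a sharper estimate when $H$ has a vertex of large degree, so we prove the following statement.

\begin{lemma}\label{lem:main}
Let $H$ be a bipartite strong clique in $G$ with at least one edge. Let $D:=\Delta(H)$ and let $\sigma\ge\sigma_G(H)$. Then $|E(H)|\le\frac7{24}\sigma^2$. Moreover, if $D\ge\frac\sigma2$, then
\[
|E(H)|\le D(\sigma-D)+\frac16(\sigma-D)^2 .
\]
\end{lemma}

\begin{proof}
We use induction on $|E(H)|$. Deleting the vertices outside $H$ preserves the hypotheses, so assume $V(G)=V(H)$. Let $X\cup Y$ be a bipartition of $H$, labelled so that some $v\in X$ has $\deg_H(v)=D$. Define
\[
k:=\sigma-D,\quad n:=\min\{D,k\},\quad A:=N_H(v),\quad C:=N_G(v)\setminus A,\quad B:=V(G)\setminus N_G[v].
\]
Let $F:=H[B]$ and $M:=|E(F)|$, and put $B_X:=B\cap X$ and $B_Y:=B\cap Y$. For $a\in A$, define
\[
r(a):=|N_G(a)\cap B_Y|,\qquad w(a):=|(N_G(a)\setminus N_H(a))\cap B_X|,
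\]
and set $\Pi:=\sum_{a\in A}\big(r(a)+w(a)\big)$.

Since $A\subseteq Y$, none of the edges counted by $r(a)$ or $w(a)$ is in $H$. The edge $va$ is in $H$, so
\[
\deg_H(a)+r(a)+w(a)\le\sigma-\deg_G(v)=k-|C| .
\]
In particular, $\deg_H(a)\le n$. Each edge of $H$ outside $F$ meets $A\cup C$, and at most $D|C|$ edges of $H$ meet $C$. This gives the inequality of \cite{KMP} from which we start:
\begin{equation}\label{eq:start}
|E(H)|\le Dk+M-\Pi .
\end{equation}
If $M=0$, both assertions follow, because $Dk\le\frac14\sigma^2$. So assume $M>0$ and let $d:=\Delta(F)$.

For $xy\in E(F)$ and $a\in A$, the edges $xy$ and $va$ must be joined in $G$, and $v$ has no neighbour in $B$. Hence
\begin{equation}\label{eq:dominate}
A\subseteq N_G(x)\cup N_G(y)\qquad\text{for all }xy\in E(F).
\end{equation}
Thus $F$ is a bipartite strong clique in $G[B]$ with Ore-degree at most $k$, and $d\le n$. We will verify that
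\begin{equation}\label{eq:scaled}
\frac kn,\qquad \frac dn,\qquad \frac M{n^2},\qquad \frac\Pi{n^2}
\end{equation}
have the three properties in Lemma \ref{lem:numeric}. Property $(i)$ is the induction hypothesis for $F$, with $k$ in place of $\sigma$.

\medskip\noindent\emph{A lower bound for $\Pi$.}
For $x\in B_X$, let $f_x:=\deg_F(x)$ and
\[
h_x:=|A\cap N_H(x)|,\qquad w_x:=|A\cap (N_G(x)\setminus N_H(x))|,\qquad t_x:=|A\setminus N_G(x)| .
\]
We have $h_x+w_x+t_x=D$ and $h_x+f_x\le D$, so
\begin{equation}\label{eq:sx}
s_x:=t_x+w_x\ge f_x .
\end{equation}
Write $\xi_+:=\max\{\xi,0\}$. Suppose that $\psi\ge0$ and $\kappa\in[0,1]$ satisfy $r(a)+\kappa w(a)\ge\psi$ for all $a\in A$. We claim that
\begin{equation}\label{eq:key}
\Pi\ \ge\ D\psi+\sum_{x\in B_X}\Big(\frac{t_x(f_x-\psi)_+}{d}+(1-\kappa)w_x\Big).
\end{equation}

Fix $a\in A$ and let $X_a:=B_X\setminus N_G(a)$. By \eqref{eq:dominate}, all $F$-neighbours of vertices in $X_a$ lie in $N_G(a)\cap B_Y$. So $f_x\le r(a)$ for $x\in X_a$, and $\sum_{x\in X_a}f_x\le d\,r(a)$. If $r(a)\le\psi$, then $(f_x-\psi)_+=0$ for all $x\in X_a$. Otherwise $(f_x-\psi)_+\le\big(1-\frac{\psi}{r(a)}\big)f_x$ for these $x$, and so $\sum_{x\in X_a}(f_x-\psi)_+\le d\,(r(a)-\psi)$. In both cases,
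\[
r(a)+\kappa w(a)\ \ge\ \max\{\psi,r(a)\}\ \ge\ \psi+\frac1d\sum_{x\in X_a}(f_x-\psi)_+ .
\]
Each $x\in B_X$ belongs to exactly $t_x$ of the sets $X_a$, and $\sum_{a}w(a)=\sum_x w_x$. Summing over $a\in A$ therefore proves \eqref{eq:key}.

\medskip\noindent\emph{Property $(ii)$.}
In this step, sums run over the vertices $x\in B_X$ with $f_x>0$. Taking $\psi=\kappa=0$ in \eqref{eq:key} and using $f_x\le d$, we get $\sum_x f_xs_x\le d\,\Pi$. Next, $\sum_x h_x\le\sum_{a\in A}\deg_H(a)\le Dn$, so \eqref{eq:sx} gives
\[
\sum_x\frac{f_x}{s_x}=\frac1D\sum_x\frac{f_x}{s_x}(h_x+s_x)\le\frac1D\sum_x(h_x+f_x)\le n+\frac Mn .
\]
Since $\sum_x f_x=M$, the Cauchy--Schwarz inequality yields $M^2\le d\,\Pi\,(n+M/n)$. This is $(ii)$ for the numbers \eqref{eq:scaled}.

\medskip\noindent\emph{Property $(iii)$.}
Assume $\Pi<\frac23dn$. For $u\in[0,\frac23]$, let
\[
g(u):=\frac14\Big(\frac23+u\Big)^2\le\frac49 .
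\]
The continuous function
\[
u\mapsto\min_{a\in A}\Big(r(a)+\frac32g(u)\,w(a)\Big)-ud
\]
is non-negative at $u=0$. It is negative at $u=\frac23$, as the minimum is at most $\Pi/D<\frac23d$. Fix a zero $u$ of this function and a vertex $a_1\in A$ attaining the minimum there. Put $g:=g(u)$, $\kappa:=\frac32g$ and $\psi:=ud$. Then \eqref{eq:key} applies to $\psi$ and $\kappa$, and
\begin{equation}\label{eq:a1}
r(a_1)+\kappa w(a_1)=\psi\le\frac\Pi D\le\frac\Pi n .
\end{equation}

Let $Z:=N_G(a_1)\cap B_X$, so that $|Z|\le\deg_H(a_1)+w(a_1)\le n+w(a_1)$. By \eqref{eq:dominate}, each edge of $F$ meets $Z$ or $N_G(a_1)\cap B_Y$. Hence
\begin{equation}\label{eq:Mbound}
M\le d\,r(a_1)+\sum_{x\in Z}f_x .
\end{equation}
For $x\in Z$, it follows from \eqref{eq:sx} that
\[
\frac23f_x-\Big(\frac{t_x(f_x-\psi)_+}{d}+(1-\kappa)w_x\Big)
\le\max\Big\{f_x\Big(\frac23+u-\frac{f_x}d\Big),\ f_x\Big(\kappa-\frac13\Big)\Big\}\le dg .
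\]
Here the first term of the maximum is bounded by the AM--GM inequality, and the second by $f_x\le d$ and $\kappa-\frac13\le g$.

Now combine this with \eqref{eq:Mbound} and \eqref{eq:key}, discarding the non-negative terms of \eqref{eq:key} with $x\notin Z$. Using \eqref{eq:a1} and $D\ge n$, we find
\begin{align*}
\frac23M-\Pi&\le\frac23d\,r(a_1)+dg\,\big(n+w(a_1)\big)-D\psi\\
&\le ndg+\frac23d\psi-n\psi\\
&=\frac{nd}9+\frac{n\psi^2}{4d}-\frac23\psi(n-d).
\end{align*}
After division by $n^2$, this is $(iii)$ for the numbers \eqref{eq:scaled}, with $\psi/n$ as the required number.

\medskip\noindent\emph{Conclusion.}
Lemma \ref{lem:numeric} and \eqref{eq:start} give
\[
|E(H)|\le Dk+\frac{7k^2-10kn+7n^2}{24}.
\]
If $D<k$, then $n=D$ and the right side equals $\frac7{24}\sigma^2$. If $D\ge k$, then $n=k$ and it equals $Dk+\frac16k^2$, which is the second assertion. The first assertion also holds in this case, because
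\[
\frac7{24}(D+k)^2-Dk-\frac16k^2=\frac{(D-k)(7D-3k)}{24}\ge0 . \qedhere
\]
\end{proof}

Theorem \ref{thm:main} is Lemma \ref{lem:main} with $\sigma=\sigma_G(H)$.

\section{Proofs of the sharp bounds}\label{sec:sharp}

\subsection{All edges between two sets}

Here we count from a complete bipartite subgraph of maximum order, rather than from a vertex of maximum degree.

\begin{proof}[Proof of Theorem \ref{thm:cut}]
Let $\Delta:=\Delta(G)$ and assume that $H$ has an edge. Choose non-empty sets $S\subseteq X$ and $T\subseteq Y$ such that $S$ is complete to $T$ and $|S|+|T|$ is as large as possible. Put $p:=|S|$ and $q:=|T|$; by symmetry, assume $q\ge p$. Comparing with stars shows that $\Delta(H)\le p+q$. Define
\[
U:=\{y\in Y\setminus T:\ T\subseteq N_G(y)\},\qquad U':=\{x\in X\setminus S:\ S\subseteq N_G(x)\}.
\]
Considering the degree of one vertex of $T$ and one of $S$, we see that $|U|\le\Delta-p$ and $|U'|\le\Delta-q$.

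Call an edge $xy$ of $H$ \emph{outer} if $x\in X\setminus S$ and $y\in Y\setminus T$. It is of \emph{type $T$} if $T\subseteq N_G(x)\cup N_G(y)$, and of \emph{type $S$} if $S\subseteq N_G(x)\cup N_G(y)$. Every outer edge has at least one of these types. Otherwise some edge $st$ of $H$, with $s\in S$ and $t\in T$, would not be joined to it.

Let $y\in Y\setminus(T\cup U)$, and let $Z$ be the set of all $x$ such that $xy$ is an outer edge of type $T$. The set $T\setminus N_G(y)$ is non-empty and complete to $S\cup Z$. As $H$ contains all edges between $X$ and $Y$, the choice of $S$ and $T$ forces $|Z|\le|N_G(y)\cap T|$. So the number of outer edges of type $T$ that avoid $U$ is at most the number of edges of $G$ between $T$ and $Y\setminus(T\cup U)$. These edges of $G$ are not in $H$. Consequently,
\[
\sum_{t\in T}\deg_H(t)+\#\{\text{outer edges of type $T$ avoiding $U$}\}\le q(\Delta-|U|).
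\]
The same argument bounds the corresponding sum for $S$ and $U'$ by $p(\Delta-|U'|)$.

Every remaining outer edge meets $U\cup U'$. Vertices of $U$ have $H$-degree at most $\alpha:=\min\{\Delta-q,\,p+q\}$, and vertices of $U'$ have $H$-degree at most $\alpha':=\min\{\Delta-p,\,p+q\}$. The $pq$ edges between $S$ and $T$ have been counted twice, so
\begin{align*}
|E(H)|&\le q(\Delta-|U|)+\alpha|U|+p(\Delta-|U'|)+\alpha'|U'|-pq\\
&\le pq+(\Delta-p)\max\{q,\alpha\}+(\Delta-q)\max\{p,\alpha'\}.
\end{align*}
If $q\ge\frac\Delta2$, then $\alpha\le q$, and the right side is at most $\Delta q+(\Delta-q)\Delta=\Delta^2$. Suppose instead that $p\le q<\frac\Delta2$. Bounding each minimum by the average of its two terms gives $\max\{q,\alpha\}\le\frac{\Delta+p}2$ and $\max\{p,\alpha'\}\le\frac{\Delta+q}2$. Therefore
\[
|E(H)|\le pq+\frac{\Delta^2-p^2}2+\frac{\Delta^2-q^2}2=\Delta^2-\frac{(q-p)^2}2\le\Delta^2 . \qedhere
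\]
\end{proof}

\subsection{Induced strong cliques}

We follow the proof of Theorem \ref{thm:reduction} in \cite{FP}. The additional observation is that, for an induced strong clique, the two bipartite subgraphs used there each have an independent side. In that situation the argument of Faron and Postle for bipartite $G$ still works, as the next lemma shows.

\begin{lemma}\label{lem:oneside}
Let $V(G)=Q\cup I$ be a partition with $I$ independent, and let $H$ consist of all edges between $Q$ and $I$. If $H$ is a strong clique with $\sigma_G(H)\le k$, then $|E(H)|\le\frac14k^2$.
\end{lemma}

\begin{proof}
Assume that $H$ has an edge. Among the vertices of $Q$, let $v$ have the largest $H$-degree $D$. Put $A:=N_G(v)\cap I$ and $C:=N_G(v)\cap Q$. Let $S$ be the set of vertices in $Q\setminus N_G[v]$ that have a neighbour in $I\setminus A$. Since $H$ is a strong clique and $I$ is independent, $S$ is complete to $A$. Every edge of $H$ meets $C\cup S\cup A$, and every vertex of $A$ has degree at most $k-D-|C|$. Hence
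\[
|E(H)|\le D|C|+D|S|+D(k-D-|C|-|S|)=D(k-D)\le\tfrac14k^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:induced}]
We may assume that $G=H$ and that $G$ has an edge. Let $\sigma:=\sigma_G(G)$. Let $x$ be a vertex of maximum degree $D$, and let $y$ have the largest degree $D'$ among the neighbours of $x$. The set $K:=N(x)\cup N(y)$ meets every edge, so $I:=V(G)\setminus K$ is independent. Put $Q_x:=N(x)\setminus N[y]$ and $Q_y:=N(y)\setminus N[x]$, and write $e(\cdot,\cdot)$ for the number of edges between two sets.

An edge between $Q_x$ and $I$ has no end in $N[y]$. So each of the $D'$ vertices of $N(y)$ is adjacent to one of its ends. Lemma \ref{lem:oneside}, applied in $G[Q_x\cup I]$, gives $e(Q_x,I)\le\frac14(\sigma-D')^2$. Likewise, $e(Q_y,I)\le\frac14(\sigma-D)^2$. All other edges between $K$ and $I$ meet $N(x)\cap N(y)$. With $s:=D+D'\le\sigma$, we obtain
\begin{align*}
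2|E(G)|=\sum_{u\in K}\deg(u)+e(K,I)
&\le\sum_{u\in N(x)}\deg(u)+\sum_{u\in N(y)}\deg(u)+e(Q_x,I)+e(Q_y,I)\\
&\le 2DD'+\frac{(\sigma-D)^2+(\sigma-D')^2}4\\
&=\frac32DD'+\frac{\sigma^2+(\sigma-s)^2}4
\ \le\ \frac38s^2+\frac{\sigma^2+(\sigma-s)^2}4 .
\end{align*}
The last expression is convex in $s$. It equals $\frac12\sigma^2$ at $s=0$ and $\frac58\sigma^2$ at $s=\sigma$, so $|E(G)|\le\frac5{16}\sigma^2$.
\end{proof}

\end{document}
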